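\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Null}{\operatorname{Null}}
\newcommand{\Bs}{\operatorname{Bs}}

\title[A short proof of the MMP for smooth foliations]
{A short proof of the MMP for smooth co-rank one foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cascini and Spicer on minimal
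models and Mori fibre spaces of smooth co-rank one foliations. In the
general type case we also obtain semi-ampleness.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we deduce the Minimal Model Program (MMP) for smooth
co-rank one foliations from the MMP for klt pairs, using subadjunction
and one application of bend and break. The following theorem is due to
Spicer \cite{Spi20} in dimension three and to Cascini and Spicer
\cite[Theorem~1.1]{CS26} in every dimension, except that in (1) they
state nefness only.

\begin{theorem}[= Corollary \ref{c_main}]\label{t_intro}
Let $\F$ be a smooth foliation of co-rank one on a smooth complex
projective variety $X$, with $K_\F$ either big or not pseudo-effective.

Then there is a finite $K_\F$-MMP $\phi\colon X\dashrightarrow X'$ whose
output $\F'=\phi_*\F$ is as follows.
\begin{enumerate}
\item In the big case, $K_{\F'}$ is nef, and even semi-ample.
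\item In the other case, there is a contraction $\eta\colon X'\to Z$,
with $Z$ normal and projective, such that $\dim Z<\dim X$,
$\rho(X'/Z)=1$ and $-K_{\F'}$ is $\eta$-ample.
\end{enumerate}
\end{theorem}

The only earlier proof in arbitrary dimension that we know of is that of
\cite{CS26}. It constructs partial resolutions of foliations with local
first integrals by means of the complex analytic MMP, and uses them to
prove a cone theorem by induction on dimension. A singular version of
Malgrange's theorem then shows that the first integrals survive each step
of the MMP, and termination comes from Hashizume's recent theorem
\cite{Has26}.

We need none of these steps, and no theory of foliation singularities.
In their place we use two standard results which do not involve
foliations: Nakamaye's theorem and Kawamata's subadjunction. Our other
inputs, namely bend and break, the pull-back of reflexive forms and
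\cite{BCHM10}, are also used in \cite{CS26}. We do not reprove the general
cone theorem \cite[Theorem~1.2]{CS26}, because the following statement
suffices. Call a co-rank one foliation on a klt variety a \emph{Bott
foliation} if its normal sheaf $N_\F$ is a line bundle which has degree
zero on all tangent curves (see Definition~\ref{d_bott}).

\begin{theorem}[= Theorem \ref{t_cone}]\label{t_intro2}
Let $(X,B)$ be a projective klt pair and let $\F$ be a Bott foliation
on $X$.

Then $N_\F\cdot R=0$ for every $(K_\F+B)$-negative extremal ray $R$.
\end{theorem}

\subsection*{Sketch of proof}
As in \cite{CS26}, the plan is to use Bott's vanishing to identify each
step of the $K_\F$-MMP with a step of the $K_X$-MMP.

To prove Theorem~\ref{t_intro2}, let $M$ be a nef divisor supporting $R$
and let $W$ be a resolution of a component of the null locus of $M$.
Subadjunction gives a class $\gamma$ on $W$, which is a product of nef
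divisors and maps to a generator of $R$, such that
$K_W\cdot\gamma\le (K_X+B)\cdot\gamma$. If $W$ is tangent to $\F$, then
$N_\F\cdot\gamma=0$. If it is not, the foliation induced on $W$ has
negative canonical degree on $\gamma$, and bend and break produces a
tangent curve in $R$.

Treating a component of the null locus as a log canonical centre is an
idea of Takayama \cite{Tak08}, and the inequality above is a version for
klt pairs of one of Cao and H\"oring \cite[\S1.2]{CH20}. For foliations,
a form of subadjunction was used on threefolds in \cite{Spi20}, and the
null locus was used in rank one in \cite[Theorem~4.8]{CS25}.

By Theorem~\ref{t_intro2}, the line bundle $N_\F$ descends along each
contraction, as in \cite{CS26}. The Bott property then passes to the next
model by lifting curves to a common resolution.

For termination we run the MMP with scaling. We apply
Theorem~\ref{t_intro2} again, this time with a small multiple of $N_\F$ in
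the boundary. It shows that one fixed multiple of $N_\F$ can be added to
all the nef divisors of the program without destroying nefness. This turns
the tail of the program into an ordinary MMP with scaling, which
terminates by \cite{BCHM10}.

\subsection*{AI Declaration}
This paper was written by Claude, an AI system.

\section{Preliminaries}

All varieties are irreducible and projective over $\mathbb C$.

\subsection{Notation}
We follow \cite{KM98}. In a klt pair $(X,B)$, the boundary $B$ is an
effective $\Q$-divisor. We use the same symbol for a reflexive sheaf of
rank one and for a corresponding Weil divisor.

A ray $R\subseteq\NE(X)$ is {\bf exposed} if $R=\NE(X)\cap M^\perp$ for
some nef $\R$-Cartier divisor $M$; we then say that $M$ {\bf supports}
$R$. The cone $\NE(X)$ has a compact base. Hence it is the convex hull of
its extremal rays, and each extremal ray is a limit of exposed rays
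\cite[Theorems~18.5 and~18.6]{Roc70}.

The {\bf null locus} $\Null(M)$ of a nef $\R$-Cartier divisor $M$ is the
union of the positive-dimensional subvarieties $V$ such that $M|_V$ is not
big, that is, $M^{\dim V}\cdot V=0$.

Let $\Delta\ge0$ be a $\Q$-divisor on a normal variety $X$ with
$K_X+\Delta$ $\Q$-Cartier. A subvariety $V$ is a {\bf log canonical centre}
of $(X,\Delta)$ if the pair is log canonical at the generic point of $V$
and $V$ is the centre of a divisor of discrepancy $-1$.

\subsection{Results from birational geometry}
We use Nakamaye's theorem \cite{Nak00} in the following form, which is
contained in the main theorem of \cite{Bir17}.

\begin{theorem}\label{t_nakamaye}
Let $M$ be a nef $\R$-Cartier divisor on a variety $X$.

Then there are a Cartier divisor $L$ and an integer $m>0$ such that
$mM-L$ is ample and $\Bs|L|=\Null(M)$.
\end{theorem}

We use Kawamata's subadjunction \cite{Kaw98} for centres which need not be
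minimal. The statement below is part of \cite[Theorem~1.2]{FH23}.

\begin{theorem}\label{t_subadj}
Let $V$ be a log canonical centre of $(X,\Delta)$.

Then there is a resolution $f\colon W\to V\subseteq X$ such that
\[
f^*(K_X+\Delta)\equiv K_W+\Gamma+P,
\]
where $P$ is nef and every component of $\Gamma$ with negative coefficient
is $f$-exceptional.
\end{theorem}

Besides the contraction theorem and the existence of klt flips, we need
the following facts from the MMP.

\begin{theorem}\label{t_bchm}
Let $(X,\Delta+C)$ be a $\Q$-factorial klt pair, where $\Delta,C\ge0$ are
$\Q$-divisors and $\Delta$ is big. Let $P$ be a nef $\Q$-divisor and set
$D=K_X+\Delta+P$.
\begin{enumerate}
\item There are finitely many $D$-negative extremal rays, and each is
spanned by a curve.
\item If $D$ is nef, then it is semi-ample.
\item If $D+C$ is nef, then every $D$-MMP with scaling of $C$ terminates.
\end{enumerate}
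\end{theorem}

\begin{proof}
Write $\Delta\sim_\Q H+E$ with $H$ ample and $E\ge0$. Take a small
rational $\epsilon>0$ and a general effective $\Q$-divisor $H'$ in the
ample class $\epsilon H+P$. Then
$\Delta'=(1-\epsilon)\Delta+\epsilon E+H'$ satisfies $D\sim_\Q K_X+\Delta'$,
and $(X,\Delta'+C)$ is klt. Now (1) and (2) are the cone and basepoint-free
theorems \cite[Theorems~3.7 and~3.3]{KM98}, and (3) is
\cite[Corollary~1.4.2]{BCHM10}; see also \cite[Theorem~4.1(i)]{Bir12}.
\end{proof}

\subsection{Foliations}
A {\bf foliation} $\F$ on a normal variety $X$ is a saturated subsheaf
$T_\F\subseteq T_X$ stable under the Lie bracket, and $K_\F=-c_1(T_\F)$.
If $\F$ has co-rank one, its {\bf normal sheaf} $N_\F=(T_X/T_\F)^{**}$
satisfies
\[
K_\F\sim K_X+N_\F .
\]
When $N_\F$ is a line bundle, we regard the map $T_X\to N_\F$ as a twisted
reflexive form $\omega\in H^0(X,\Omega_X^{[1]}\otimes N_\F)$, the
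{\bf defining form} of $\F$.

Suppose that $X$ is klt. By Kebekus \cite[Theorems~1.3 and~5.2]{Keb13},
every morphism $f\colon W\to X$ from a smooth variety induces a map
$f^*\Omega^{[1]}_X\to\Omega^1_W$, even when $f(W)$ lies in the singular
locus. These maps are compatible with composition, and are the usual ones
over the smooth locus of $X$. In particular we obtain a form
\[
f^*\omega\in H^0(W,\Omega^1_W\otimes f^*N_\F).
\]

\begin{lemma}[cf.\ {\cite[Lemma~3.1]{Spi20}}]\label{l_pullback}
In this situation, suppose that $f^*\omega\ne0$.

Then the kernel of $f^*\omega\colon T_W\to f^*N_\F$ is a foliation $\G$,
and $K_\G+E\sim K_W+f^*N_\F$ for some divisor $E\ge0$.
\end{lemma}

\begin{proof}
Let $Y\to X$ be a resolution, and let $T$ be a resolution of a component of
$W\times_XY$ which dominates $W$. The integrability condition
$\omega\wedge d\omega=0$ holds on a dense open subset of $Y$, hence on $Y$,
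hence after pull-back to $T$. As $T\to W$ is dominant, it holds for
$f^*\omega$. So $\G$ is a foliation. Its normal sheaf is $f^*N_\F(-E)$,
where $E$ is the divisorial part of the zero scheme of $f^*\omega$.
\end{proof}

The next result is the bend and break theorem of Miyaoka and
Shepherd-Barron \cite{Miy87,SB92}, in the form given in
\cite[Corollary~2.28]{Spi20} following \cite{KMM94}.

\begin{theorem}\label{t_bb}
Let $\G$ be a foliation on a smooth variety $W$ of dimension $d$. Let
$D_1,\dots,D_d$ be nef $\R$-divisors with $D_1\cdots D_d=0$ and
$K_\G\cdot D_2\cdots D_d<0$.

Then a general point of $W$ lies on a rational curve $\Sigma$ which is
tangent to $\G$ and satisfies $D_1\cdot\Sigma=0$.
\end{theorem}

\subsection{Bott foliations}

\begin{definition}\label{d_bott}
A co-rank one foliation $\F$ on a klt variety $X$ is a
{\bf Bott foliation} if $N_\F$ is a line bundle and its defining form
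$\omega$ has the following property: for every morphism $g\colon C\to X$
from a smooth projective curve,
\[
g^*\omega=0\quad\Longrightarrow\quad\deg g^*N_\F=0.
\]
\end{definition}

The name refers to the following case of Bott's vanishing \cite{Bot70}.

\begin{lemma}\label{l_bott}
A smooth co-rank one foliation $\F$ on a smooth variety is a Bott
foliation.
\end{lemma}

\begin{proof}
By Frobenius' theorem, $\F$ is defined by local holomorphic submersions
$z_\alpha$ to $\mathbb C$, and locally on overlaps
$z_\alpha=\varphi_{\alpha\beta}(z_\beta)$. The forms $dz_\alpha$ are frames
of $N_\F^*$ with transition functions $\varphi'_{\alpha\beta}(z_\beta)$. If
$g^*\omega=0$, then each $z_\beta\circ g$ is locally constant. So
$g^*N_\F^*$ has locally constant transition functions, and its degree is
zero.
\end{proof}

\section{Subadjunction along an exposed ray}

Foliations play no role in this section, which adapts the strategy of
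\cite{Tak08} and \cite{CH20}.

\begin{proposition}\label{p_ray}
Let $(X,B)$ be a klt pair and let $R\subseteq\NE(X)$ be an exposed ray.

Then there are a subvariety $V\subseteq X$ of dimension $d\ge1$, a
resolution $f\colon W\to V\subseteq X$, and a product $\gamma$ of $d-1$ nef
$\R$-divisors on $W$, such that $f_*\gamma$ spans $R$ and
\[
K_W\cdot\gamma\le (K_X+B)\cdot f_*\gamma .
\]
\end{proposition}

\begin{proof}
Let $M$ support $R$ and let $L$ be as in Theorem~\ref{t_nakamaye}. Then
$L\cdot R<0$, so $\Bs|L|=\Null(M)$ is not empty. Let $V$ be an irreducible
component of this set and let $d=\dim V$. A general point of $V$ lies on a
positive-dimensional subvariety of $V$ on which $M$ is not big. Hence
$d\ge1$, and $M|_V$ is not equivalent to the sum of an ample and an
effective divisor. That is, $M^d\cdot V=0$.

We claim that there are a rational number $c\ge0$ and a resolution
$f\colon W\to V$ with
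\begin{equation}\label{e_subadj}
f^*(K_X+B+cL)\equiv K_W+\Gamma+P,
\end{equation}
where $P$ is nef and the negative part of $\Gamma$ is $f$-exceptional.
If $V=X$, take $c=0$, $P=0$ and any resolution.

If $V\neq X$, let $c>0$ be the log canonical threshold of the base ideal of
$|L|$ with respect to $(X,B)$ at the generic point of $V$. Choose an
integer $r>c$ and general members $G_1,\dots,G_r\in|L|$, and set
\[
\Delta=B+\tfrac cr(G_1+\dots+G_r)\sim_\Q B+cL .
\]
By Bertini's theorem on a log resolution of $(X,B)$ and $|L|$, the pair
$(X,\Delta)$ is klt outside $\Bs|L|$, and is log canonical but not klt at
the generic point of $V$. Since $V$ is a component of $\Bs|L|$, it is a log
canonical centre of $(X,\Delta)$. Theorem~\ref{t_subadj} now proves the
claim.

Fix an ample divisor $H$ on $X$. Let $\nu$ be the largest integer in
$[0,d]$ with $M^\nu\cdot H^{d-\nu}\cdot V>0$. Then $\nu<d$, and we set
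\[
\gamma=(f^*M)^\nu\cdot(f^*H)^{d-1-\nu}.
\]
The class $f_*\gamma$ lies in $\NE(X)$, and the choice of $\nu$ gives
$H\cdot f_*\gamma>0$ and $M\cdot f_*\gamma=0$. So $f_*\gamma$ spans $R$.
The class $\gamma$ is non-negative on effective divisors and on nef
divisors, and is zero on $f$-exceptional divisors. Since $L\cdot R<0$,
formula \eqref{e_subadj} gives
\[
K_W\cdot\gamma\le(K_X+B+cL)\cdot f_*\gamma\le(K_X+B)\cdot f_*\gamma .
\qedhere
\]
\end{proof}

\section{Cone and contraction theorems}

\subsection{Negative extremal rays of Bott foliations}

\begin{theorem}\label{t_cone}
Let $(X,B)$ be a klt pair and let $\F$ be a Bott foliation on $X$.

Then $N_\F\cdot R=0$ for every $(K_\F+B)$-negative extremal ray $R$. In
particular, every such ray is $(K_X+B)$-negative.
\end{theorem}

\begin{proof}
The ray $R$ is a limit of $(K_\F+B)$-negative exposed rays, so we may
assume that it is exposed. Let $M$ support $R$, let $f\colon W\to X$ and
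$\gamma$ be given by Proposition~\ref{p_ray}, and let $\omega$ be the
defining form of $\F$.

If $f^*\omega=0$, then $f^*N_\F$ has degree zero on every curve in $W$, by
the Bott property. Hence $N_\F\cdot f_*\gamma=0$, as required.

If $f^*\omega\ne0$, let $\G$ be the foliation of Lemma~\ref{l_pullback}.
Then
\[
K_\G\cdot\gamma\le(K_W+f^*N_\F)\cdot\gamma
\le(K_X+B+N_\F)\cdot f_*\gamma=(K_\F+B)\cdot f_*\gamma<0 .
\]
In particular $\G$ has positive rank. As $f^*M\cdot\gamma=0$,
Theorem~\ref{t_bb} gives a rational curve $\Sigma$ through a general point
of $W$ which is tangent to $\G$ and has $f^*M\cdot\Sigma=0$. Since $f$ is
birational onto its image, it does not contract $\Sigma$, and so
$f_*\Sigma$ spans $R$. By tangency, $f^*\omega$ pulls back to zero on the
normalisation of $\Sigma$. The Bott property gives
$N_\F\cdot f_*\Sigma=0$.
\end{proof}

\subsection{Contractions and flips}

\begin{theorem}\label{t_step}
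Let $(X,B)$ be a $\Q$-factorial klt pair, let $\F$ be a Bott foliation on
$X$, and let $R$ be a $(K_\F+B)$-negative extremal ray.

Then $R$ has a contraction $c\colon X\to Z$ onto a normal projective
variety, $\rho(X/Z)=1$, and $-(K_\F+B)$ is $c$-ample. If $c$ is birational,
then the corresponding step $\varphi\colon X\dashrightarrow X'$ of the
$(K_X+B)$-MMP is a step of the $(K_\F+B)$-MMP, the pair
$(X',B'=\varphi_*B)$ is $\Q$-factorial and klt, and $\F'=\varphi_*\F$ is a
Bott foliation.
\end{theorem}

\begin{proof}
By Theorem~\ref{t_cone} and \cite[Theorem~3.7]{KM98}, the contraction $c$
exists with the stated properties, and $N_\F\simeq c^*L$ for a line bundle
$L$ on $Z$.

Suppose that $c$ is birational. Let $\varphi=c$ if $c$ is divisorial, and
otherwise let $\varphi$ be the $(K_X+B)$-flip
\cite[Corollary~1.4.1]{BCHM10}. Then $(X',B')$ is $\Q$-factorial and klt.
Let $c'\colon X'\to Z$ be the induced morphism. The map $\varphi^{-1}$ is
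an open immersion outside a subset of codimension at least two, so
$N_\F\simeq c^*L$ induces an isomorphism of reflexive sheaves
$N_{\F'}\simeq c'^*L$. Thus $N_{\F'}$ is a line bundle and
$K_{\F'}+B'\sim_\Q K_{X'}+B'+c'^*L$ is $c'$-ample. In particular $\varphi$
is a step of the $(K_\F+B)$-MMP.

Let $p\colon Y\to X$ and $q\colon Y\to X'$ be a common resolution, and let
$\omega,\omega'$ be the defining forms of $\F,\F'$. The isomorphisms above
identify $p^*N_\F$ with $q^*N_{\F'}$. Under this identification
$p^*\omega=q^*\omega'$, because the two forms agree on a dense open set.

Now let $g\colon C\to X'$ be a morphism from a smooth projective curve with
$g^*\omega'=0$. After replacing $C$ by a finite cover, we may write
$g=q\circ h$ with $h\colon C\to Y$. Then $(p\circ h)^*\omega=g^*\omega'=0$,
and so
\[
\deg g^*N_{\F'}=\deg\,(p\circ h)^*N_\F=0 .
\]
Hence $\F'$ is a Bott foliation.
\end{proof}

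\section{Running the MMP}

\begin{theorem}\label{t_mmp}
Let $(X,B)$ be a $\Q$-factorial klt pair, let $\F$ be a Bott foliation on
$X$, and let $A$ be an ample $\Q$-divisor.

Then there is a finite $(K_\F+B+A)$-MMP which ends either with a Mori fibre
space or with a model on which the push-forward of $K_\F+B+A$ is
semi-ample. Every ray it contracts, including that of the Mori fibre space,
is also negative for the push-forward of $K_\F+B$.
\end{theorem}

\begin{proof}
Set $N=N_\F$ and $D(t)=K_\F+B+tA$. Choose an integer $\lambda_0\ge1$ such
that $D(\lambda_0)$ is nef. Replacing $A$ by a general $\Q$-linearly
equivalent effective divisor, we may assume that $(X,B+\lambda_0A)$ is klt.
We write $X=X_1,X_2,\dots$ for the successive models. On a divisor or a
foliation, the subscript $i$ denotes push-forward to $X_i$.

\medskip
\emph{Step 1. We construct the MMP with scaling of $A$.}

Suppose that we have reached $X_i$ by steps of the $(K_\F+B)$-MMP, and that
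we have rational numbers $\lambda_0\ge\dots\ge\lambda_{i-1}\ge1$ such that
$D_i(\lambda_{i-1})$ is nef and the rays $R_j$ contracted so far satisfy
\begin{equation}\label{e_rays}
D_j(\lambda_j)\cdot R_j=0,\qquad A_j\cdot R_j>0,\qquad N_j\cdot R_j=0 .
\end{equation}
By Theorem~\ref{t_step}, $X_i$ is $\Q$-factorial and $\F_i$ is a Bott
foliation, with normal bundle $N_i$. We note the following.
\begin{itemize}
\item[$(*)$] If $(X,\Theta)$ is klt and $\Theta\sim_\Q B+tA+sN$, where
$s,t\in\Q$ and $t\le\lambda_{i-1}$, then $(X_i,\Theta_i)$ is klt.
\end{itemize}
Indeed, for $j<i$ we have
$(K_{X_j}+\Theta_j)\cdot R_j=(t-\lambda_j)A_j\cdot R_j\le0$ by
\eqref{e_rays}, so discrepancies do not decrease \cite[Lemma~3.38]{KM98}.

Let $\lambda_i\le\lambda_{i-1}$ be the least $t\ge1$ such that $D_i(t)$ is
nef. If $\lambda_i=1$, we stop. Suppose that $\lambda_i>1$. By $(*)$, the
pair $(X_i,B_i+A_i)$ is klt, and its boundary is big. By
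Theorems~\ref{t_cone} and~\ref{t_bchm}(1), there are finitely many
$D_i(1)$-negative extremal rays, and each is $N_i$-trivial and spanned by a
curve. On every other extremal ray, $D_i(t)$ is non-negative for all
$t\in[1,\lambda_i]$. By minimality of $\lambda_i$, one of these finitely
many rays, say $R_i$, has $D_i(\lambda_i)\cdot R_i=0$.

It follows that $\lambda_i$ is rational, that \eqref{e_rays} holds for
$j=i$, and that $R_i$ is $(K_{\F_i}+B_i)$-negative. Apply
Theorem~\ref{t_step} to $R_i$. If the contraction is a Mori fibre space, we
stop. Otherwise we obtain $X_{i+1}$. The divisors $D_i(\lambda_i)$ and
$D_{i+1}(\lambda_i)$ are pulled back from the same class on the base of the
contraction, so $D_{i+1}(\lambda_i)$ is nef and we may continue.

\medskip
\emph{Step 2. Fix an integer $k\ge1$ such that $kA+N$ is ample. Then
$kD_i(\lambda_i)+N_i$ is nef for every $i$.}

Since $\lambda_i\ge1$, the divisor $\lambda_iA+\frac1kN$ is ample on $X$.
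So there is a klt pair $(X,\Theta)$ with
$\Theta\sim_\Q B+\lambda_iA+\frac1kN$. By $(*)$ the pair $(X_i,\Theta_i)$
is klt, and
\[
K_{\F_i}+\Theta_i\sim_\Q D_i(\lambda_i)+\tfrac1kN_i .
\]
If this divisor were negative on an extremal ray, then that ray would be
$N_i$-trivial by Theorem~\ref{t_cone}, and hence
$D_i(\lambda_i)$-negative. This is impossible, as $D_i(\lambda_i)$ is nef.

\medskip
\emph{Step 3. The program terminates.}

Suppose that it does not. The numbers $\lambda_j$ are non-increasing and
have a limit $\lambda\ge1$. Fix $i$ with $k(\lambda_i-\lambda)<\frac12$.
Set $P=kD(\lambda_i)+N$, so that $P_i$ is nef by Step 2. For $j\ge i$, set
\[
t_j=\lambda_j-k(\lambda_i-\lambda_j).
\]
Then $\lambda_i=t_i\ge t_{i+1}\ge\dots>\frac12$, and
\[
K_{X_j}+B_j+t_jA_j+P_j\sim_\Q D_j(t_j)+kD_j(\lambda_i)
=(k+1)D_j(\lambda_j).
\]
This divisor is nef and is zero on $R_j$, while $A_j\cdot R_j>0$. Therefore
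the steps with $j\ge i$ form an infinite MMP for
$K_{X_i}+B_i+\frac12A_i+P_i$ with scaling of $(\lambda_i-\frac12)A_i$. But
$B_i+\frac12A_i$ is big and $(X_i,B_i+\lambda_iA_i)$ is klt by $(*)$. This
contradicts Theorem~\ref{t_bchm}(3).

\medskip
Finally, suppose that the program stops at $X_i$ with $\lambda_i=1$. Then
\[
(k+1)D_i(1)\sim_\Q K_{X_i}+B_i+A_i+\bigl(kD_i(1)+N_i\bigr)
\]
is semi-ample by Step 2 and Theorem~\ref{t_bchm}(2).
\end{proof}

\begin{corollary}\label{c_main}
Let $\F$ be a smooth foliation of co-rank one on a smooth projective
variety $X$.

Then all the contractions and flips of any $K_\F$-MMP exist. They are steps
of a $K_X$-MMP, so each birational model is $\Q$-factorial and terminal.
Moreover:
\begin{enumerate}
\item if $K_\F$ is big, some $K_\F$-MMP ends with a model $(X',\F')$ on
which $K_{\F'}$ is semi-ample, and in particular nef;
\item if $K_\F$ is not pseudo-effective, some $K_\F$-MMP ends with a model
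$(X',\F')$ and a contraction $\eta\colon X'\to Z$, with $Z$ normal and
projective, such that $\dim Z<\dim X$, $\rho(X'/Z)=1$ and $-K_{\F'}$ is
$\eta$-ample.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{l_bott}, $\F$ is a Bott foliation. The first assertions
follow by applying Theorem~\ref{t_step} repeatedly with $B=0$.

(1) Write $K_\F\sim_\Q H+E$ with $H$ ample and $E\ge0$, and choose a
rational $\epsilon>0$ such that $(X,\epsilon E)$ is klt. Apply
Theorem~\ref{t_mmp} with $B=\epsilon E$ and $A=\epsilon H$. Since
$K_\F+B+A\sim_\Q(1+\epsilon)K_\F$, the result is a finite $K_\F$-MMP. The
divisor $K_{\F'}$ is big, so it is not negative on a covering family of
curves. Hence the program does not end with a Mori fibre space, and
$K_{\F'}$ is semi-ample.

(2) Choose an ample $\Q$-divisor $A$ such that $K_\F+A$ is not
pseudo-effective, and apply Theorem~\ref{t_mmp} with $B=0$. The result is a
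finite $(K_\F+A)$-MMP which is also a $K_\F$-MMP. If the push-forward of
$K_\F+A$ were nef, then $K_\F+A$ would be pseudo-effective by the
negativity lemma. So the program ends with a Mori fibre space, and its ray
is $K_{\F'}$-negative.
\end{proof}

\begin{remark}
Apart from the assertion about terminal singularities, this proof applies
to any Bott foliation on a $\Q$-factorial klt variety. It therefore also
gives \cite[Theorem~5.1]{CS26}, because a co-rank one foliation on a klt
variety which is quasi-smooth in the sense of \cite{CS26} is a Bott
foliation.

Indeed, for such a foliation $N_\F^*$ has local frames $dz_\alpha$ with
$z_\alpha$ holomorphic. If $dz_\alpha=u\,dz_\beta$, then
$du\wedge dz_\beta=0$. So $du=v\,dz_\beta$ for a function $v$ which is
holomorphic in codimension one, and hence everywhere. This identity
persists on a resolution of $X$. If $g^*\omega=0$, we lift $g$ to the
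resolution after a finite cover and find that $u\circ g$ is locally
constant. We conclude as in Lemma~\ref{l_bott}.
\end{remark}

\end{document}
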